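\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Multiplicities for finite rank Hankel operators]{On eigenvalue multiplicities of finite rank Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators of finite rank, multiplicity of eigenvalues, inverse spectral problems, signed Young diagrams}
\subjclass[2020]{47B35, 47A75, 15A29}

\begin{abstract}
The kernel of a self-adjoint Hankel operator of finite rank is a sum of terms $P_m(t)e^{-\alpha_m t}$. D.~R.~Yafaev computed the total multiplicities of its positive and negative spectra from the degrees of the $P_m$ and the signs of their leading coefficients. We find all the ways in which these totals can be divided among individual eigenvalues. The answer is a chain of explicit inequalities whose first member is Yafaev's formula. It is necessary and sufficient for every choice of the exponents and degrees. We also find the exact range of degrees in which the eigenvalues themselves can be prescribed by moving the exponents.
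\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
A real function $h$ on the half-line generates the Hankel operator
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds,\qquad f\in L^2(\R_+).
\]
By Kronecker's theorem (see \cite{Pe}), $H$ is a bounded operator of finite rank exactly when
\begin{equation}\label{eq:h}
h(t)=\sum_{m=1}^M P_m(t)e^{-\alpha_m t},\qquad \Re\alpha_m>0,
\end{equation}
with distinct exponents $\alpha_m$ and non-zero polynomials $P_m$. If $K_m=\deg P_m$, then the rank is $r=\sum_m(K_m+1)$. We list the real exponents first and in increasing order, $\alpha_1<\dots<\alpha_{M_0}$. The other terms form $M_1$ complex conjugate pairs. For $m\le M_0$, let $\epsilon_m=\pm1$ be the sign of the leading coefficient of $P_m$. The collection of all $\alpha_m$, $K_m$ and $\epsilon_m$ will be called the {\it type} of $H$.

To a type we attach a word $w$ in the letters $+$ and $-$, its {\it sign-word}. For $m=1,\dots,M_0$ in turn, we write the single letter $\epsilon_m$ if $K_m$ is even and the two letters $\epsilon_m,-\epsilon_m$ if $K_m$ is odd. These letters are said to belong to $\alpha_m$. Let $|w|$ be the length of $w$, let $n_\pm(w)$ be the number of its letters $\pm$, and put
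\[
g=(r-|w|)/2 .
\]
This is a non-negative integer. In this notation, the main theorem of Yafaev's paper \cite{Y} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Y}}]\label{th:Y}
The total multiplicities of the strictly positive and strictly negative spectra of $H$ are
\begin{equation}\label{eq:Y}
N_\pm(H)=g+n_\pm(w).
\end{equation}
\end{theorem}

Our aim is to determine everything that the type says about the multiplicities of the individual eigenvalues.

\medskip

{\bf 1.2.}
A {\it signed Young diagram} is a finite unordered family of non-empty words, called rows, in each of which the letters $+$ and $-$ alternate. The $k$-th letters of the rows form its $k$-th column.

The multiplicities of $H$ are recorded by a diagram $Y(H)$ which has one row for every non-zero eigenvalue $s$ of $|H|$. This row contains $\dim\ker(H\mp s)$ letters $\pm$. It begins with the sign $\chi$ for which $\ker(H-\chi s)$ contains a function with non-zero integral. Lemma~\ref{le:eig} shows that this definition is consistent.

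Let $N_\pm^{(k)}(Y)$ be the number of letters $\pm$ of a diagram $Y$ lying outside its first $k$ columns. For example,
\[
N_\pm^{(2l)}(Y(H))=\sum_{s>0}\max\{\dim\ker(H\mp s)-l,\,0\}.
\]
By a {\it flip} we mean the reversal of all signs in an initial segment, possibly empty, of a word. Put
\[
\cN_\pm^{(k)}=g+\min\{n_\pm(w'):\ w'\text{ is obtained from $w$ by $k$ flips}\}.
\]
Here is our main result. The letters of a subword keep their order but need not be adjacent.

\begin{theorem}\label{th:main}
Let an arbitrary type of rank $r$ with sign-word $w$ be given. For a signed Young diagram $Y$ with $r$ letters, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $Y=Y(H)$ for some self-adjoint Hankel operator $H$ of this type.
\item[(ii)] For both signs,
\begin{equation}\label{eq:main}
N_\pm^{(k)}(Y)\le \cN_\pm^{(k)},\qquad k=0,1,2,\dots.
\end{equation}
\item[(iii)] $Y$ contains $g+n_\pm(w)$ letters $\pm$, and $w$ can be split into subwords $w_j$, one for each row, so that $w_j$ is an initial segment, possibly empty, of the $j$-th row.
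\end{enumerate}
\end{theorem}

For $k=0$ the two left-hand sides in \eqref{eq:main} add up to $r$, and so do the two right-hand sides. Thus the case $k=0$ is formula \eqref{eq:Y}. As observed in \cite{Y}, the real terms and the conjugate pairs in \eqref{eq:h} contribute to that formula independently of each other. For $k\ge1$ this is no longer so, because the order of the real exponents matters. Theorem~\ref{th:main} shows that nothing else about the position of the exponents does.

For instance, let $h(t)=\sum_{m=1}^4p_me^{-\alpha_mt}$ with arbitrary fixed $0<\alpha_1<\dots<\alpha_4$. The sign-words ${+}{-}{+}{-}$, ${+}{-}{-}{+}$ and ${+}{+}{-}{-}$ all give $N_\pm(H)=2$. In the first case $H$ can have two double non-zero eigenvalues. In the second case it can have a double positive eigenvalue, but never a double negative one. In the third case its non-zero eigenvalues are always simple.

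Theorem~\ref{th:main} contains a sharp analogue of Descartes' rule of signs.

\begin{corollary}\label{co:D}
Suppose that $w$ is non-empty and has $V$ changes of sign. Let $\eta_n$ be the sum of its first $n$ letters, $0\le n\le|w|$. Among the operators of the given type, the largest multiplicity of a non-zero eigenvalue of $|H|$ equals $V+1+2g$. The smallest number of distinct non-zero eigenvalues of $|H|$ equals $\max\eta_n-\min\eta_n$.
\end{corollary}

\medskip

{\bf 1.3.}
One may next try to prescribe the eigenvalues together with their multiplicities. For fixed exponents they cannot be arbitrary. Indeed, if $h(t)=p_1e^{-\alpha_1t}+p_2e^{-\alpha_2t}$ with $\alpha_m>0$ and $p_m>0$, then the trace and the determinant of the matrix $(p_m(\alpha_m+\alpha_n)^{-1})$ show that the non-zero eigenvalues of $H$ satisfy
\[
\frac{4\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}\le\frac{(\alpha_1-\alpha_2)^2}{(\alpha_1+\alpha_2)^2}.
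\]
We do not describe all restrictions of this kind. We do find out exactly when they disappear once the exponents are allowed to move.

\begin{theorem}\label{th:val}
Fix the numbers $M_0$, $M_1$, the degrees $K_m$ and the signs $\epsilon_m$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] For every diagram $Y$ with $r$ letters satisfying \eqref{eq:main} and any distinct numbers $s_j>0$ assigned to its rows, there is a real kernel \eqref{eq:h} with these data such that $\dim\ker(H\mp s_j)$ is the number of letters $\pm$ in the $j$-th row, for all $j$.
\item[(b)] $K_m\le1$ for all real exponents and $K_m=0$ for all non-real exponents.
\end{enumerate}
\end{theorem}

In particular, Theorems~\ref{th:main} and~\ref{th:val} characterize the spectra of the operators with real kernels $\sum p_me^{-\alpha_mt}$ for any given sequence of signs of the real terms and any given number of complex terms.

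\medskip

{\bf 1.4.}
Let us compare these results with earlier work. Formula \eqref{eq:Y} for $N_-$ survives the addition of the Carleman operator \cite{Y} and of more singular positive Hankel operators \cite{Y2}. These results concern the total multiplicity only.

Individual multiplicities are the subject of the theorem of Megretskii, Peller and Treil \cite{MPT}. For operators of finite rank it says that, if nothing is assumed about the kernel, then the only restriction is
\[
|\dim\ker(H-s)-\dim\ker(H+s)|\le1.
\]
In our language this is the alternation of signs in the rows. Operators with given spectral data were parametrized by Ober \cite{Ob} and by G\'erard and Grellier \cite{GG}; see also \cite{GP,PT}. The type is not prescribed in these papers. Theorem~\ref{th:main} joins the restrictions found in \cite{Y} and \cite{MPT}, shows that together they are not sufficient, and supplies all the missing ones.

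Without self-adjointness the exponents impose no restrictions. Abakumov \cite{Ab} proved that the poles of the symbol and the non-zero eigenvalues can be chosen independently, and the same holds for the poles and the singular values \cite[Corollary~3.7.14]{Wu}. The closest predecessor of Corollary~\ref{co:D} known to us is due to Yattselev \cite{Yat}. He bounded the multiplicities of singular values when the symbol is a rational function plus the Cauchy transform of a measure with infinite support on a segment and with argument of bounded variation.

Counting signs in the first columns of a diagram is familiar from the closure order on nilpotent orbits of the group $U(p,q)$; see \cite{Dj}. The greedy rule in Section~3 is modelled on the algorithms of Yamamoto \cite{Ya} and Trapa \cite{Tr} from that theory, although we use none of its results.

\medskip

{\bf 1.5.}
The paper is organized as follows. In Section~2 we obtain \eqref{eq:main} by applying Theorem~\ref{th:Y} to the kernel $\psi(-d/dt)h$, where $\psi$ is a polynomial with $k$ positive zeros. Section~3 is combinatorial. In Section~4 we construct an operator of a given type with a given diagram, adding one or two rows at a time. The difficulty there is that one multiple exponent, or one complex pair, may have to be shared by several rows. Theorem~\ref{th:val} is proved in Section~5.

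We write $\Pi$ for the half-plane $\Re x>0$. The Laplace transform $F(x)=\int_0^\infty e^{-xt}f(t)\,dt$ identifies $L^2(\R_+)$ with the Hardy space $\HH$ in $\Pi$, where
\[
(F,G)=\frac1{2\pi}\int_{-\infty}^\infty F(iy)\overline{G(iy)}\,dy.
\]
We let $H$ act in both spaces. We put $F^*(x)=\overline{F(\bar x)}$ and call $F$ real if $F=F^*$. The symbol $\sgn F(\alpha-0)$ denotes the sign of a real function immediately to the left of a point $\alpha>0$.

\section{Necessary conditions}

{\bf 2.1.}
For kernel \eqref{eq:h} we introduce the functional
\[
\ell(F)=\sum_{m=1}^M\big(P_m(-d/dx)F\big)(\alpha_m).
\]
Then $h(t)=\ell(e^{-xt})$, and hence $(HF,G)=\ell(FG^*)$.

Let $\psi$ be a real rational function without poles in $\Pi$. Denote by $H_\psi$ the Hankel operator with kernel $\ell(\psi(x)e^{-xt})$, so that
\[
(H_\psi F,G)=\ell(\psi FG^*).
\]
Multiplication by $\alpha_m-x$ under the sign of $\ell$ turns the $m$-th term of \eqref{eq:h} into $P_m'(t)e^{-\alpha_mt}$. Therefore the passage from $H$ to $H_\psi$ lowers $K_m$ by the order of the zero of $\psi$ at $\alpha_m$, and the term disappears if this order exceeds $K_m$. If $\alpha_m$ is real and the term survives, then $\epsilon_m$ is multiplied by $\sgn\psi(\alpha_m-0)$.

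\medskip

{\bf 2.2.}
The next lemma is a version of the description of Schmidt subspaces in \cite{AAK}; see also \cite{Fu,GG}. We include a short proof.

\begin{lemma}\label{le:eig}
Let $s>0$ and $\nu=\dim\ker(|H|-s)\ge1$. There are a sign $\chi$ and a real rational function $\Xi$ with $\Xi(0)\ne0$ such that the functions $x^n\Xi(x)$, $0\le n<\nu$, form a basis of $\ker(|H|-s)$ and
\[
H(x^n\Xi)=(-1)^n\chi s\,x^n\Xi .
\]
\end{lemma}

\begin{proof}
We work in $L^2(\R_+)$, and by an eigenfunction we mean a real eigenfunction of $H$ with eigenvalue $\lambda=\pm s$. Every such $f$ is a decaying exponential polynomial. Integration by parts gives $(Hf)'=-f(0)h-Hf'$, that is,
\[
(H+\lambda)f'=-f(0)h.
\]
Thus if $f(0)=0$, then $f'$ is an eigenfunction with eigenvalue $-\lambda$. Further, if $Hf_1=-\lambda f_1$, then $0=f(0)(h,f_1)=-\lambda f(0)f_1(0)$. So all eigenfunctions not vanishing at $t=0$ have the same eigenvalue.

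Choose an eigenfunction $\xi$ whose zero at $t=0$ has the highest possible order $n_0$, and let $H\xi=\chi s\xi$. For $n\le n_0$, the derivative $\xi^{(n)}$ is an eigenfunction with eigenvalue $(-1)^n\chi s$ and with a zero of order $n_0-n$. Let $f$ be any eigenfunction, with a zero of order $n$. Then $f^{(n)}$ and $\xi^{(n_0)}$ have the same eigenvalue, and hence so have $f$ and $\xi^{(n_0-n)}$. Subtracting a multiple of $\xi^{(n_0-n)}$ from $f$ raises the order of the zero, and after finitely many steps we reach the zero function. Therefore $\xi,\dots,\xi^{(n_0)}$ is a basis of $\ker(|H|-s)$. If $\Xi$ is the Laplace transform of $\xi$, then that of $\xi^{(n)}$ is $x^n\Xi$.

Suppose that $\Xi(0)=0$. Then $f(t)=\int_0^t\xi(t')\,dt'$ is a decaying exponential polynomial, and $(Hf)'=-H\xi=-\chi sf'$. So $f$ is an eigenfunction with a zero of order $n_0+1$, which is impossible.
\end{proof}

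Thus the row of $Y(H)$ corresponding to $s$ lists the signs of the eigenvalues of $\Xi,x\Xi,\dots,x^{\nu-1}\Xi$.

\medskip

{\bf 2.3.}
Let us prove that (i) implies (ii) in Theorem~\ref{th:main}. Since $H$ can be replaced by $-H$, it suffices to show that
\begin{equation}\label{eq:nec}
N_+^{(k)}(Y(H))\le g+n_+(w')
\end{equation}
whenever $w'$ is obtained from $w$ by $k$ flips. Discarding an empty segment or two equal segments does not change $w'$ and does not decrease the left-hand side. So we may assume that the $k$ segments are distinct and non-empty.

Choose points $0<x_1<\dots<x_k$, one for each segment. If the segment ends with the last letter belonging to $\alpha_m$, take a point slightly to the right of $\alpha_m$. If it ends with the first of two letters belonging to $\alpha_m$, take the point $\alpha_m$. Put $\psi(x)=\prod_l(x-x_l)$.

In the passage from $w$ to $w'$, the first letter belonging to $\alpha_m$ is multiplied by $\sgn\psi(\alpha_m-0)$. If $\psi(\alpha_m)\ne0$, the same is true of the second letter, when there is one. By subs.~2.1, the sign-word of $H_\psi$ is therefore $w'$ with one letter deleted for each $m$ such that $\psi(\alpha_m)=0$. The rank drops by the number of deleted letters, so $g$ does not change. Theorem~\ref{th:Y} yields
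\begin{equation}\label{eq:up}
N_+(H_\psi)\le g+n_+(w').
\end{equation}

Now we estimate $N_+(H_\psi)$ from below. Write $\psi=(-1)^kAB$, where
\[
A(x)=\prod_{l\text{ even}}(x_l-x),\qquad B(x)=\prod_{l\text{ odd}}(x_l-x).
\]
Let $s_j$ be the distinct non-zero eigenvalues of $|H|$, let $r_j$ be their multiplicities, and let $\chi_j$, $\Xi_j$ be given by Lemma~\ref{le:eig}. Denote by $E_j$ the real span of the monomials $x^{n-k}$ with $k\le n<r_j$ and $(-1)^n\chi_j=1$. Then $\sum_j\dim E_j=N_+^{(k)}(Y(H))$. For $e_j\in E_j$, put
\[
F=A(-x)\sum_je_j\Xi_j,\quad F_j=A(x)A(-x)e_j\Xi_j,\quad G_j=B(x)A(-x)e_j\Xi_j .
\]
In all three expressions $\Xi_j$ is multiplied by a polynomial of degree less than $r_j$. Hence $F\in\HH$ and $F_j,G_j\in\ker(|H|-s_j)$. Moreover $HF_j=(-1)^ks_jF_j$, because $A(x)A(-x)$ is even. Since different eigenspaces of $|H|$ are orthogonal,
\[
(H_\psi F,F)=\ell(\psi F^2)=(-1)^k\sum_{j,j'}(HF_j,G_{j'})=\sum_js_j(F_j,G_j).
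\]
The numbers $(F_j,G_j)$ are real, so
\[
(F_j,G_j)=\frac1{2\pi}\int_{-\infty}^\infty|(Ae_j\Xi_j)(iy)|^2\,\Re\big(B(iy)A(-iy)\big)\,dy .
\]
The argument of $B(iy)A(-iy)$ equals $\sum_l(-1)^l\arctan(y/x_l)$. The terms of this alternating sum decrease in absolute value, and so the sum lies in $(-\pi/2,\pi/2)$. It follows that $(H_\psi F,F)>0$ unless all $e_j$ vanish. Hence $N_+(H_\psi)\ge\sum_j\dim E_j$. Together with \eqref{eq:up}, this proves \eqref{eq:nec}.

\section{Splitting the sign-word}

{\bf 3.1.}
Here we check that (ii) implies (iii). The case $k=0$ of \eqref{eq:main} shows that $Y$ has $g+n_\pm(w)$ letters $\pm$. Let $c_k^\pm(Y)$ be the number of these letters in the first $k$ columns. Let $d_k^\pm(w)$ be the maximum of $\pm\sum_{n\in\Delta}w(n)$, where $w(n)$ is the $n$-th letter of $w$ and $\Delta$ runs over the symmetric differences of $k$ initial segments. Empty segments are allowed, so $d_k^\pm\le d_{k+1}^\pm$. Since $\cN_\pm^{(k)}=g+n_\pm(w)-d_k^\pm(w)$, inequalities \eqref{eq:main} take the form
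\begin{equation}\label{eq:cd}
c_k^\pm(Y)\ge d_k^\pm(w),\qquad k\ge1.
\end{equation}
It remains to prove the following assertion.

\begin{lemma}
If a diagram $Y$ and a word $w$ satisfy \eqref{eq:cd}, then $w$ can be split into initial segments of different rows of $Y$.
\end{lemma}

\begin{proof}
We use induction on $|w|$, the case of the empty word being trivial. By symmetry, we may assume that $w$ consists of the letter $+$ followed by a word $v$. Since $d_1^+(w)\ge1$, some row begins with $+$. Take a longest such row, of length $n$ say, and delete its first letter. It suffices to check that the new diagram $Y'$ satisfies $c_k^\pm(Y')\ge d_k^\pm(v)$.

Put $\sigma_k=1$ for odd $k$ and $\sigma_k=0$ for even $k$. Adding the first letter of $w$ to each of $k$ initial segments of $v$, we see that $d_k^\pm(v)\le d_k^\pm(w)\mp\sigma_k$. So the required inequality holds whenever
\[
c_k^\pm(Y')=c_k^\pm(Y)\mp\sigma_k.
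\]
This equality is true for $k<n$, because the first $k$ columns lose a letter $+$ and gain a letter $(-1)^k$. For $k\ge n$ they only lose a letter $+$. So the equality is also true for the sign $+$ with $k$ odd and for the sign $-$ with $k$ even.

In the remaining cases $k\ge n$ and the sign is $(-1)^k$. Then $Y$ and $Y'$ have the same $(k+1)$-th column. This column contains no letter $(-1)^k$, since such a letter would lie in a row of $Y$ beginning with $+$ and longer than $n$. By the cases already considered,
\[
c_k^\pm(Y')=c_{k+1}^\pm(Y')\ge d_{k+1}^\pm(v)\ge d_k^\pm(v).\qedhere
\]
\end{proof}

\medskip

{\bf 3.2.}
We shall need a splitting of a special form. From now on, $r_j$ and $\chi_j$ denote the length and the first letter of the $j$-th row of $Y$. Note that $\sum_j(r_j-|w_j|)=2g$. We call a row {\it ordinary} if $r_j-|w_j|$ is even, and {\it exceptional} otherwise.

\begin{lemma}\label{le:norm}
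The splitting in condition {\rm (iii)} can be chosen so that $w_j$ is empty for every exceptional row. The exceptional rows then have odd lengths and can be divided into pairs with opposite first letters.
\end{lemma}

\begin{proof}
Take a splitting with the least number of exceptional rows, and call the part of the $j$-th row following $w_j$ its remainder. Together, the remainders contain $g$ letters of each sign. Hence the exceptional rows can be paired so that the remainders in each pair begin with opposite letters.

Let $j,j'$ be such a pair, and suppose that $w_j$, $w_{j'}$ are not both empty. Consider the last letter of $w$ lying in one of them, say in $w_j$. It is opposite to the first letter of the $j$-th remainder, and so it equals the first letter of the $j'$-th remainder. Moving it to $w_{j'}$ gives a splitting in which both rows are ordinary. This contradicts minimality.
\end{proof}

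\medskip

{\bf 3.3.}
Let us deduce Corollary~\ref{co:D} from the equivalence of (i) and (iii). A longest alternating subword of $w$ has $V+1$ letters, so $r_j\le V+1+2g$. For equality, continue such a subword by $2g$ letters to form one row, and put each of the other letters of $w$ in a row of its own.

Each $w_j$ contributes at most $1$ in absolute value to $\eta_n-\eta_{n'}$. So there are at least $\max\eta_n-\min\eta_n$ rows. For equality, note that the steps of the path $n\mapsto\eta_n$ between two given consecutive integers form an alternating subword. Take these subwords as rows, and continue one of them by $2g$ letters.

\section{Operators with prescribed multiplicities}

{\bf 4.1.}
For a real rational function $\varphi$ bounded on the imaginary axis, let $H(\varphi)$ be the Hankel operator whose kernel is minus the sum of the residues of $\varphi(x)e^{-xt}$ in $\Pi$. We call $\varphi$ its symbol. The symbol $(\alpha-x)^{-K-1}$ gives the kernel $t^Ke^{-\alpha t}/K!$. Hence the exponents of $H(\varphi)$ are the poles of $\varphi$ in $\Pi$, the orders of these poles are $K_m+1$, and
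\[
\epsilon_m=\sgn\varphi(\alpha_m-0).
\]
The symbol differs from $\int_0^\infty h(t)e^{xt}dt$ by a function bounded and analytic in $\Pi$. Therefore, by the convolution theorem, for $F,G\in\HH$ we have
\begin{equation}\label{eq:sym}
H(\varphi)F=G\quad\Longleftrightarrow\quad\varphi(x)F(x)-G(-x)\in\HH .
\end{equation}
In particular, $\|H(\varphi)\|\le\sup_y|\varphi(iy)|$.

Let $\cQ_n$ be the set of real polynomials $Q$ of degree $n$ with $Q(0)=1$ and all zeros in $\Pi$. We regard it as an open subset of $\R^n$. For $Q\in\cQ_n$, the Blaschke product
\[
\theta_Q(x)=Q(x)/Q(-x)
\]
has the same sign as $Q$ on $\R_+$. We shall write a type as a pair $(Q,\epsilon)$, where $Q(x)=\prod_m(1-x/\alpha_m)^{K_m+1}$ and $\epsilon(\alpha_m)=\epsilon_m$ for $m\le M_0$.

Our construction rests on the known relation between the Hankel operators with unimodular symbols $\varphi$ and $1/\varphi$ (cf.\ \cite{Fu} and \cite[Chapter~4]{Pe}). We need it in the following form.

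\begin{lemma}\label{le:add}
Let $Q\in\cQ_n$ and $Q_1\in\cQ_{n_1}$ be coprime, $n>n_1$, and let $\varphi=\chi\theta_{Q_1}/\theta_Q$ with $\chi=\pm1$. Suppose that $1/\varphi+\tau\varphi_1$ has no poles in $\Pi$, where $0<\tau<1$ and $\|H(\varphi_1)\|\le1$. Then $Y(H(\varphi))$ is obtained from $Y(H(\varphi_1))$ by adding a row of length $n-n_1$ beginning with $\chi$.
\end{lemma}

\begin{proof}
Let $H(\varphi)F=\lambda F$ with $0<|\lambda|<1$. By \eqref{eq:sym}, the function $G(x)=\varphi(x)F(x)-\lambda F(-x)$ belongs to $\HH$. Since $\varphi(x)\varphi(-x)=1$, we have
\[
\varphi(x)^{-1}G(x)+\lambda G(-x)=(1-\lambda^2)F(x).
\]
Hence $F\mapsto G$ maps $\ker(H(\varphi)-\lambda)$ injectively into $\ker(H(1/\varphi)+\lambda)$. The roles of $\varphi$ and $1/\varphi$ can be exchanged, so this map is a bijection. Also $G(0)=(\chi-\lambda)F(0)$, and the value at $x=0$ is the integral of the eigenfunction over $\R_+$.

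The operator $-H(1/\varphi)=\tau H(\varphi_1)$ has rank $n_1$ and norm less than $1$. So the eigenvalues of $H(\varphi)$ with $0<|\lambda|<1$ have total multiplicity $n_1$ and give the diagram $Y(H(\varphi_1))$.

For $0\le l<n-n_1$, the function $F(x)=x^lQ_1(-x)/Q(-x)$ belongs to $\HH$ and satisfies $\varphi(x)F(x)=(-1)^l\chi F(-x)$. So it is an eigenfunction with eigenvalue $(-1)^l\chi$, and $F(0)\neq0$ for $l=0$. Since $H(\varphi)$ has rank $n$, we have found all its non-zero eigenvalues.
\end{proof}

To iterate this lemma, we must be able to move the exponents slightly without changing the diagram.

\begin{definition}
A diagram $Y$ is {\it stable} for a type $(Q^0,\epsilon)$, $Q^0\in\cQ_n$, if there are a sign $\chi$ and a smooth map $Q\mapsto\widetilde Q$ from a neighbourhood of $Q^0$ in $\cQ_n$ into some $\cQ_{\tilde n}$ with the following properties. The polynomials $Q$ and $\widetilde Q$ are coprime, the operator $H(\chi\theta_{\widetilde Q}/\theta_Q)$ has diagram $Y$ for all $Q$, and for $Q=Q^0$ it has type $(Q^0,\epsilon)$.
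\end{definition}

The empty diagram is stable for the empty type, with $Q=\widetilde Q=1$.

\medskip

{\bf 4.2.}
The condition on poles in Lemma~\ref{le:add} is an equation for $Q_1$. We solve it near a divisor of $Q$.

Let $Q_1^0\in\cQ_{n_1}$ divide $Q^0\in\cQ_n$. Let $u(x;Q,Q_1)$ be a smooth function defined for $x\in\Pi$ and $(Q,Q_1)$ near $(Q^0,Q_1^0)$. We assume that $u$ is analytic and real as a function of $x$, and that $u(\alpha;Q^0,Q_1^0)\ne0$ at each zero $\alpha$ of $Q_1^0$. Let $d$ and $d_1$ be the multiplicities of $\alpha$ in $Q^0$ and $Q^0_1$, and put
\[
\gamma_\alpha=-\lim_{x\to\alpha}(\alpha-x)^d\,u(x;Q^0,Q_1^0)/\theta_{Q^0}(x)\neq0.
\]

\begin{lemma}\label{le:root}
For each zero $\alpha$ of $Q_1^0$, let $Z_\alpha$ be a set of $d_1$ roots of the equation $\zeta^d=\gamma_\alpha$, and suppose that $Z_{\bar\alpha}=\overline{Z_\alpha}$. Then for every sufficiently small $\tau>0$ there is a smooth map $Q\mapsto Q_1\in\cQ_{n_1}$, defined near $Q^0$, such that the zeros $x$ of $Q_1$ are simple and satisfy
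\begin{equation}\label{eq:root}
\theta_Q(x)=-\tau u(x;Q,Q_1)\ne0 .
\end{equation}
For $Q=Q^0$ these zeros are $\alpha-\tau^{1/d}(\zeta+o(1))$, $\zeta\in Z_\alpha$, as $\tau\to0$.
\end{lemma}

\begin{proof}
First let $Q=Q^0$, and regard $Q_1$ as a parameter. Write $\theta_{Q^0}(x)=(\alpha-x)^dv(x)$ and substitute $x=\alpha-\sigma\zeta$, where $\sigma=\tau^{1/d}$. The equation in \eqref{eq:root} becomes
\[
\zeta^dv(\alpha-\sigma\zeta)+u(\alpha-\sigma\zeta;Q^0,Q_1)=0 .
\]
For $\sigma=0$ and $Q_1=Q_1^0$ this is the equation $\zeta^d=\gamma_\alpha$, whose roots are simple. So each element of $Z_\alpha$ continues uniquely to a smooth solution $\zeta(\sigma,Q_1)$.

For small $\tau>0$ we obtain $n_1$ distinct simple roots $x_l$ of \eqref{eq:root}. By uniqueness, they are symmetric with respect to the real axis. Put $\Phi_\tau(Q_1)=\prod_l(1-x/x_l)\in\cQ_{n_1}$. On a small closed ball centred at $Q_1^0$, the map $\Phi_\tau$ tends to the constant $Q_1^0$ in the $C^1$ norm as $\tau\to0$. Hence it is a contraction of this ball and has a fixed point, which tends to $Q_1^0$.

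Now fix $\tau$. The simple roots $x_l$, and with them $\Phi_\tau$, extend smoothly to $Q$ near $Q^0$. It remains to apply the implicit function theorem to the equation $Q_1=\Phi_\tau(Q,Q_1)$.
\end{proof}

\medskip

{\bf 4.3.}
The next lemma adds one row. Let $(Q_1^0,\epsilon')$ be a type, let $R\in\cQ_\nu$ with $\nu\ge1$, and let $\chi=\pm1$. Put $Q^0=RQ_1^0$. For a positive zero $\alpha$ of $Q^0$, denote by $d_1$ and $d_2$ its multiplicities in $Q_1^0$ and $R$, and set
\[
\chi(\alpha)=\chi\sgn R(\alpha-0).
\]

\begin{lemma}\label{le:one}
Suppose that signs $\epsilon(\alpha)$ are given and that at every positive zero $\alpha$ of $Q^0$ the following rules hold:
\begin{enumerate}
\item[(1)] if $d_2=0$, or if $d_1$ is odd and $d_2$ is even, then $\epsilon(\alpha)=\epsilon'(\alpha)$;
\item[(2)] if $d_1=0$, or if $d_1$ is even and $d_2$ is odd, then $\epsilon(\alpha)=\chi(\alpha)$;
\item[(3)] if $d_1$, $d_2$ are even and positive, then $\epsilon(\alpha)\in\{\epsilon'(\alpha),\chi(\alpha)\}$;
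\item[(4)] if $d_1$, $d_2$ are odd, then $\epsilon'(\alpha)=-\chi(\alpha)$, and $\epsilon(\alpha)$ is arbitrary.
\end{enumerate}
If $Y'$ is stable for $(Q_1^0,\epsilon')$, then $Y'$ with an additional row of length $\nu$ beginning with $\chi$ is stable for $(Q^0,\epsilon)$.
\end{lemma}

\begin{proof}
Let $\varphi_1=\chi'\theta_{\widetilde Q_1}/\theta_{Q_1}$ be the family of symbols given by the stability of $Y'$. Apply Lemma~\ref{le:root} with $u=\chi\chi'\theta_{\widetilde Q_1}$; the sets $Z_\alpha$ are specified below. By \eqref{eq:root}, the polynomials $Q$ and $Q_1$ are coprime, and for $\varphi=\chi\theta_{Q_1}/\theta_Q$ the function
\[
1/\varphi+\tau\varphi_1=\chi(\theta_Q+\tau u)/\theta_{Q_1}
\]
has no poles in $\Pi$. By Lemma~\ref{le:add}, $H(\varphi)$ has the required diagram for all $Q$ near $Q^0$.

It remains to obtain the signs $\epsilon(\alpha)$ for $Q=Q^0$. Let $\alpha$ be a positive zero of $Q^0$, and put $Z_\alpha=\emptyset$ if $d_1=0$. Near each positive zero of $Q_1^0$ smaller than $\alpha$, the number of real zeros of $Q_1$ has the parity of the multiplicity of that zero. Near $\alpha$, the polynomial $Q_1$ has one real zero to the left of $\alpha$ if $Z_\alpha$ contains a positive number, and none otherwise. Since $\sgn\varphi(\alpha-0)=\chi\sgn Q_1(\alpha)\sgn Q^0(\alpha-0)$, we find that
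\[
\sgn\varphi(\alpha-0)=\begin{cases}-\chi(\alpha)&\text{if $Z_\alpha$ contains a positive number},\\ \phantom{-}\chi(\alpha)&\text{otherwise}.\end{cases}
\]
This settles the case $d_1=0$. Let $d_1>0$ and $d=d_1+d_2$. At $(Q^0,Q_1^0)$ we have $u/\theta_{Q^0}=\chi\varphi_1/\theta_R$, whence
\[
\sgn\gamma_\alpha=-\epsilon'(\alpha)\chi(\alpha).
\]
We must choose $d_1$ roots of $\zeta^d=\gamma_\alpha$ symmetrically with respect to the real axis.

If $\epsilon'(\alpha)=\chi(\alpha)$, then there is no positive root, and any choice gives the sign $\chi(\alpha)=\epsilon(\alpha)$. A symmetric choice exists unless $d$ is even and $d_1$ is odd, which is excluded by (4).

If $\epsilon'(\alpha)=-\chi(\alpha)$, then there is a positive root. We get the sign $\epsilon'(\alpha)$ by including it and $\chi(\alpha)$ by omitting it. For $d_2=0$ it is included, in agreement with (1). For odd $d$ it is the only real root, so it is included exactly when $d_1$ is odd, in agreement with (1) and (2). For even $d$ and $0<d_1<d$ there is also a negative root. We can then include or omit the positive root at will, using the negative one to adjust the parity.

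For non-real $\alpha$, any choice with $Z_{\bar\alpha}=\overline{Z_\alpha}$ will do.
\end{proof}

A polynomial without real zeros has no real divisor of odd degree. In this situation we add two odd rows at once, and the ratio of the corresponding eigenvalues is no longer small.

\begin{lemma}\label{le:two}
Let $\nu_1$, $\nu_2$ be odd positive integers and $R\in\cQ_{\nu_1+\nu_2}$. Suppose that $Y'$ is stable for $Q_2^0$ and that $Q^0=RQ_2^0$ has no real zeros. Add to $Y'$ a row of length $\nu_1$ beginning with $+$ and a row of length $\nu_2$ beginning with $-$. Then the resulting diagram is stable for $Q^0$.
\end{lemma}

\begin{proof}
For $0<\tau_1<1$, all $\nu_1+\nu_2$ zeros of $R(x)-\tau_1R(-x)$ lie in $\Pi$, because $|\theta_R|\ge1$ outside $\Pi$. Since $\theta_R(0)=1$ and $0<\theta_R<1$ on $\R_+$, one of these zeros is real when $\tau_1$ is close to $1$. Avoiding finitely many values, we fix such a $\tau_1$ for which the zeros are simple and different from those of $Q_2^0$. Then $R(x)-\tau_1R(-x)$ has a divisor $R_1\in\cQ_{\nu_2}$.

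For $(Q,Q_2)=(Q^0,Q_2^0)$, the polynomial
\[
Q(x)Q_2(-x)-\tau_1Q_2(x)Q(-x)
\]
equals $Q_2^0(x)Q_2^0(-x)(R(x)-\tau_1R(-x))$. Its factor $Q_2^0R_1$ is coprime to the complementary factor. Hence it continues to a factor $Q_1$ depending smoothly on $(Q,Q_2)$. Thus
\begin{equation}\label{eq:v}
\theta_Q-\tau_1\theta_{Q_2}=\theta_{Q_1}v,
\end{equation}
where $v(x;Q,Q_2)$ is smooth, has no poles in $\Pi$, and does not vanish near the zeros of $Q_2^0$.

Let $\varphi_2=\chi'\theta_{\widetilde Q_2}/\theta_{Q_2}$ be the family given by the stability of $Y'$. Apply Lemma~\ref{le:root} to the divisor $Q_2^0$ of $Q^0$, with $u=-\chi'v\theta_{\widetilde Q_2}$ and any sets satisfying $Z_{\bar\alpha}=\overline{Z_\alpha}$. This makes $Q_2$, and hence $Q_1$, a smooth function of $Q$. By \eqref{eq:root} and \eqref{eq:v}, at the zeros of $Q_2$ we have
\[
\theta_{Q_1}=\tau\chi'\theta_{\widetilde Q_2}\ne0.
\]
So $Q_1$ is coprime to $Q_2$, and by \eqref{eq:v} also to $Q$. Put $\varphi_1=-\theta_{Q_2}/\theta_{Q_1}$ and $\varphi=\theta_{Q_1}/\theta_Q$. The functions $1/\varphi_1+\tau\varphi_2$ and $1/\varphi+\tau_1\varphi_1=v$ have no poles in $\Pi$. Two applications of Lemma~\ref{le:add} complete the proof.
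\end{proof}

\medskip

{\bf 4.4.}
Now we can prove that (iii) implies (i). Choose the splitting of $w$ as in Lemma~\ref{le:norm}. The polynomial $Q$ of the given type is the product of $|w|$ linear factors $1-x/\alpha_m$, one for each letter of $w$, and of $g$ real quadratic factors. Each quadratic factor either has non-real zeros or is a square $(1-x/\alpha_m)^2$.

We distribute these factors among the rows. An ordinary row receives the linear factors of the letters of $w_j$ and any $(r_j-|w_j|)/2$ quadratic factors. A pair $j,j'$ of exceptional rows receives $(r_j+r_{j'})/2$ quadratic factors. Starting from the empty diagram, we add the rows in three stages, keeping the diagram stable for the product of the factors used so far.

First we add, by Lemma~\ref{le:two}, the exceptional pairs all of whose factors have non-real zeros.

Next we take the other exceptional pairs, one after another. Such a pair has a factor $(1-x/\alpha)^2$. We give $1-x/\alpha$ to each of the two rows and divide the other quadratic factors so as to obtain polynomials $R_j$, $R_{j'}$ of degrees $r_j$, $r_{j'}$. Then we add the two rows in succession by Lemma~\ref{le:one}. Before and after each pair, all positive zeros have even multiplicity. So case (4) occurs only for the second row and only at $\alpha$. Its hypothesis holds, since $\epsilon'(\alpha)=\chi_j$ by (2), while $\chi(\alpha)=\chi_{j'}=-\chi_j$.

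Finally we add the ordinary rows in any order by Lemma~\ref{le:one}, with $R$ equal to the product of the factors of the row. For the $j$-th row and a real exponent $\alpha_m$, the number $d_2$ has the parity of the number of letters of $w_j$ belonging to $\alpha_m$. If there are such letters, then $\chi(\alpha_m)$ is the first of them, because $w_j$ alternates and begins with $\chi_j$. If there are none, we keep the current sign at $\alpha_m$ whenever it is defined; rules (1) and (3) allow this. There are three possibilities for $\alpha_m$.

If only one letter belongs to $\alpha_m$, then its row is added with $d_1$ even and $d_2$ odd, and (2) gives the sign $\epsilon_m$. If two letters belong to $\alpha_m$ and lie in the same $w_j$, then this row is added with $d_1$ and $d_2$ even. By (2) or (3) we can take the sign $\chi(\alpha_m)=\epsilon_m$. If the two letters lie in different subwords, then their rows have odd $d_2$ and opposite values of $\chi(\alpha_m)$. The earlier row sets the sign by (2). For the later one the hypothesis of (4) holds, and we choose the sign $\epsilon_m$.

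Thus $Y$ is stable for the given type. This completes the proof of Theorem~\ref{th:main}.

\section{Proof of Theorem~\ref{th:val}}

{\bf 5.1.}
We begin with the obstruction caused by high degrees.

\begin{lemma}\label{le:obs}
Suppose that kernel \eqref{eq:h} has a non-real exponent with $K_m\ge1$, or a real exponent with $K_m\ge3$, or a real exponent with $K_m=2$ and $\epsilon_m=1$. Let $\lambda$ be the smallest positive eigenvalue of $H$, and let $-\mu$ be its lowest eigenvalue. Then
\[
\lambda^2\le2\mu\|H\|.
\]
\end{lemma}

\begin{proof}
Put $b(x)=(x-\alpha_m)/(x+\bar\alpha_m)$ and $\psi=(bb^*)^2$. This function is non-negative on $\R_+$. By subs.~2.1 and Theorem~\ref{th:Y}, we have $N_+(H_\psi)=N_+(H)-2$. So $(H_\psi F,F)\le0$ on a subspace $\mathcal L\subset\HH$ of codimension $N_+(H)-2$.

The subspace $b\mathcal L$ has codimension $N_+(H)-1$. It therefore contains a unit vector $bF$ of the positive spectral subspace of $H$. Put $G=bb^*F$. Then $\|F\|=\|G\|=1$ and $(HG,G)=(H_\psi F,F)\le0$. Since $H^2\le\|H\|(H+2\mu)$, we obtain $\|HG\|^2\le2\mu\|H\|$. On the other hand,
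\[
\lambda\le(H(bF),bF)=\ell(bb^*FF^*)=(HG,F)\le\|HG\|.\qedhere
\]
\end{proof}

Suppose that (b) fails. Replacing $H$ by $-H$ if necessary, we may assume that Lemma~\ref{le:obs} applies. The diagram consisting of $g+n_\pm(w)$ one-letter rows $\pm$ satisfies \eqref{eq:main}. Yet by the lemma, the positive eigenvalues cannot all lie in $[1,2]$ while the negative ones all lie in $(-1/4,0)$. Thus (a) implies (b).

\medskip

{\bf 5.2.}
For the converse we use balanced realizations, as in \cite{Ob,MPT}. A {\it triple} $(\Lambda,S,c)$ consists of a real invertible matrix $\Lambda=\diag(\lambda_q)$, a real symmetric matrix $S$ and a real column $c$ such that
\begin{equation}\label{eq:L}
S\Lambda+\Lambda S=cc^\top
\end{equation}
and all eigenvalues of $JS$, where $J=\sgn\Lambda$, lie in $\Pi$. Equation \eqref{eq:L} implies that
\begin{equation}\label{eq:cc}
c_pc_q=0\quad\text{if}\quad\lambda_p=-\lambda_q .
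\end{equation}

The symbol of a triple is $\varphi(x)=c^\top(S-xJ)^{-1}c$, and the corresponding kernel is $c^\top e^{-tJS}Jc$. Thus $H(\varphi)=WJW^*$, where $(Wv)(t)=c^\top e^{-tJS}v$. By \eqref{eq:L} we have $(JS)^\top|\Lambda|+|\Lambda|JS=cc^\top$, which gives $W^*W=|\Lambda|$. Hence {\it the non-zero eigenvalues of $H(\varphi)$, with multiplicities, are the numbers $\lambda_q$}. In particular, the rank of $H(\varphi)$ equals the order of $\Lambda$. So the poles of $\varphi$ are all the eigenvalues of $JS$, with their algebraic multiplicities.

We need two kinds of {\it elementary} triples. The triple $(\lambda,\sgn\lambda,\sqrt{2|\lambda|})$ of order one has kernel $2\lambda e^{-t}$.

For order two, let $\lambda_1\lambda_2<0$, $\chi=\sgn\lambda_1$ and $\kappa=(\lambda_1+\lambda_2)^2/(4|\lambda_1\lambda_2|)$. For $e>0$, put
\[
S=\chi\begin{pmatrix}\kappa e^2&e\\ e&-1\end{pmatrix},\qquad c_1=\frac{\chi e(\lambda_1+\lambda_2)}{\sqrt{2|\lambda_2|}},\qquad c_2=\sqrt{2|\lambda_2|}.
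\]
Then \eqref{eq:L} holds, and $JS$ has positive trace and determinant. The discriminant $(1-\kappa e^2)^2-4e^2$ of its characteristic polynomial changes sign at the point $e_0>0$ where $1-\kappa e_0^2=2e_0$. For $e$ slightly greater than $e_0$, the exponents are non-real. For $e=e_0$, there is a single exponent $\alpha$, and
\[
JS-\alpha=e_0\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
\]
So the coefficient of $te^{-\alpha t}$ in the kernel is $\chi e_0(c_1+c_2)^2$. It is non-zero because the rank is $2$, and hence it has the sign $\chi$. Note also that $c_1\ne0$ if $\lambda_2\ne-\lambda_1$, while $(S^{-1}c)_2=0$ if $\lambda_2=-\lambda_1$.

\medskip

{\bf 5.3.}
Two triples can be joined by placing their exponents on different scales. Let $(\Lambda,S,c)$ and $(\Lambda',S',c')$ be triples with symbols $\varphi$ and $\psi$, and assume that
\begin{equation}\label{eq:comp}
(S'^{-1}c')_p\,c_q=0\quad\text{if}\quad\lambda'_p=\lambda_q .
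\end{equation}
Put $X_{pq}=(S'^{-1}c')_p\,c_q/(\lambda_q-\lambda'_p)$ if $\lambda'_p\ne\lambda_q$, and $X_{pq}=0$ otherwise. For $\rho>0$, set
\[
T=\begin{pmatrix}I&0\\ \rho^{-1}X&I\end{pmatrix},\qquad D=\begin{pmatrix}S&0\\0&\rho^2S'\end{pmatrix},\qquad a=\begin{pmatrix}c\\ \rho c'\end{pmatrix},
\]
and define
\begin{equation}\label{eq:join}
\widehat\Lambda=\diag(\Lambda,\Lambda'),\qquad\widehat S=T^\top DT,\qquad\widehat c=T^\top a=\begin{pmatrix}c+X^\top c'\\ \rho c'\end{pmatrix}.
\end{equation}
Observe that $\widehat c_q=0$ whenever $c_q=0$.

\begin{lemma}\label{le:join}
For large $\rho$, formulas \eqref{eq:join} define a triple. As $\rho\to\infty$, the poles of its symbol $\widehat\varphi$ split into two sets. The first set tends to the poles of $\varphi$, and the second, divided by $\rho^2$, tends to the poles of $\psi$. Moreover,
\[
\widehat\varphi(x)\to\varphi(x)+\psi(0),\qquad\widehat\varphi(\rho^2x)\to\psi(x)
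\]
locally uniformly in $\Pi$ away from the poles of the limits.
\end{lemma}

\begin{proof}
By \eqref{eq:comp} we have $X\Lambda-\Lambda'X=S'^{-1}c'c^\top$, whence
\[
DT\widehat\Lambda T^{-1}=\begin{pmatrix}S\Lambda&0\\ \rho c'c^\top&\rho^2S'\Lambda'\end{pmatrix}.
\]
The sum of this matrix and its transpose is $aa^\top$. Multiplying by $T^\top$ on the left and by $T$ on the right, we obtain \eqref{eq:L} for \eqref{eq:join}.

Let $J'=\sgn\Lambda'$ and $\widehat J=\diag(J,J')$. Then $\widehat S-x\widehat J=T^\top(D-xJ_\rho)T$, where $J_\rho=\widehat J+O(\rho^{-1})$, and $\widehat\varphi(x)=a^\top(D-xJ_\rho)^{-1}a$. With $E=\diag(I,\rho^{-1}I)$, we have
\begin{align*}
E(D-xJ_\rho)E&\to\diag(S-xJ,\,S'),\\
\rho^{-2}(D-\rho^2xJ_\rho)&\to\diag(-xJ,\,S'-xJ').
\end{align*}
Taking determinants and using Hurwitz's theorem, we locate all eigenvalues of $\widehat J\widehat S$ as stated. Taking inverses, we obtain the limits of $\widehat\varphi$.
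\end{proof}

\medskip

{\bf 5.4.}
Let (b) hold, so that $g=M_1$. Let $Y$ satisfy \eqref{eq:main}, and split $w$ as in Lemma~\ref{le:norm}. We divide the letters of $Y$ into groups of one or two letters, listed in the following order.

We begin with the two first letters of each exceptional pair. Then we take successive pairs of adjacent letters, which exhaust the rest of each exceptional row and the first $r_j-|w_j|$ letters of each ordinary row. This produces $g$ groups, which we call complex. What is left of the $j$-th row is a copy of $w_j$. So we can continue, for $m=1,\dots,M_0$, with the group of the letters of $w$ belonging to $\alpha_m$. Note that each row is used from left to right.

Replace each letter $\pm$ of the $j$-th row by $\pm s_j$, and attach to each group the elementary triple with these eigenvalues, in the order of its letters. For a complex group we fix $e$ so that the exponents are non-real. For each of the other two-letter groups we let $e$ vary in a small closed interval centred at the corresponding $e_0$. These parameters range over a box $\mathcal B$.

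We join the elementary triples one at a time by Lemma~\ref{le:join}, the new triple playing the role of $(\Lambda',S',c')$. At each step the following property holds: {\it if $\chi$ is the first unused letter of the $j$-th row, then $c_q=0$ for all $q$ with $\lambda_q=\chi s_j$}. This property implies \eqref{eq:comp}, because $(S'^{-1}c')_p$ can be non-zero only at the first unused letter of a row. It is preserved for the rows not met by the new group, since zero components of $c$ remain zero. For a row met by the new group, the component of $\widehat c$ at its last used letter is non-zero, and the property follows from \eqref{eq:cc}. The same argument applies to the first group.

The final triple has the required eigenvalues at every point of $\mathcal B$. All triples depend continuously on this point, and the limits in Lemma~\ref{le:join} are uniform on $\mathcal B$. Choose the successive values of $\rho$ large enough. Then the poles of the final symbol form separated clusters, one for each group, whose distances from the origin increase in the order of the groups. After a dilation, each cluster and its principal part are as close as we wish to the poles and the symbol of the corresponding elementary triple. Thus a complex group gives a pair of simple non-real poles, and a one-letter group gives a simple real pole with the sign $\epsilon_m$.

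For each remaining cluster, the square of the difference of its two poles is a real continuous function on $\mathcal B$. It has opposite signs on the two faces where the corresponding parameter $e$ is extreme. By the Poincar\'e--Miranda theorem, all these functions vanish at some point of $\mathcal B$. At this point each such cluster is a real double pole $\alpha_m$. If $h_m$ is the part of the kernel coming from the cluster, then the leading coefficient of $P_m$ is $h_m'(0)+\alpha_mh_m(0)$. After the dilation, this number is close to its value for the elementary triple with $e=e_0$. So it has the sign $\epsilon_m$, provided the intervals are small and the numbers $\rho$ are large. This proves (a) and completes the proof of Theorem~\ref{th:val}.

\end{document}
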